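\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\RU}{\mathrm{U}}
\newcommand{\RI}{\mathrm{I}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
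\newcommand{\ii}{\boldsymbol{i}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\mtr}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smtr}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Cohomological Test Vectors for $\GL_{2n}(\C)$]{Archimedean Non-vanishing and Cohomological Test Vectors for $\GL_{2n}(\C)$: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of B.~Lin and F.~Tian on the Friedberg--Jacquet integral at a complex place. For an irreducible essentially tempered cohomological representation $\pi$ of $\GL_{2n}(\C)$, we (1) read off from the infinitesimal character the constraint that a Shalika model imposes on $\pi$; (2) express the Shalika functional through an $L^2$ Fourier transform; (3) evaluate the zeta integral on the minimal $K$-type by Fourier inversion and a Gaussian integral. Apart from classical facts, the only result quoted is the uniqueness of Shalika functionals.
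\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The zeta integral of S.~Friedberg and H.~Jacquet \cite{FJ} represents the twisted standard $L$-function of a cuspidal representation of $\GL_{2n}$ that has a Shalika model. This paper concerns its local factor at a complex place. Let $G=\GL_{2n}(\C)$ and $K=\RU_{2n}$. For $a,d\in\GL_n(\C)$ and $X\in\Mat_n(\C)$, write
\[
\bh(a,d)=\mtr{a}{0}{0}{d},\qquad \bu(X)=\mtr{\RI_n}{X}{0}{\RI_n},
\]
and let $H$ be the group of all $\bh(a,d)$. Let $\omega$ be a character of $\C^\times$, not necessarily unitary, and let $\psi$ be a nontrivial unitary character of $\C$. An \emph{$(\omega,\psi)$-Shalika functional} on a Casselman--Wallach representation $\pi$ of $G$ is a continuous linear functional $\lambda$ such that
\[
\lambda\big(\pi(\bu(X)\bh(g,g))v\big)=\omega(\det g)\,\psi(\tr X)\,\lambda(v).
\]
Given a nonzero $\lambda$ and a character $\chi$ of $\C^\times$, the local integral is
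\begin{equation}\label{eq:Z}
Z(v,s,\chi)=\int_{\GL_n(\C)}\lambda\big(\pi(\bh(g,1))v\big)\,\chi(\det g)\,\abs{\det g}_\C^{s-\frac12}\,dg,
\end{equation}
where $\abs{z}_\C=z\bar z$. It converges for large $\Re s$. Our formulas are proved in that range and then hold by meromorphic continuation.

Arithmetic applications such as \cite{AG,GR} require \eqref{eq:Z} to be nonzero on a \emph{cohomological vector}, that is, a vector in the minimal $K$-type. At a real place this was proved by B.~Sun \cite{Sun}, and then with an explicit vector by C.~Chen, D.~Jiang, B.~Lin and F.~Tian \cite{CJLT}. At a complex place, Lin and Tian \cite{LT} determined the twists $\chi$ for which it holds. For those $\chi$ they constructed a vector whose integral is $e^{G(s,\chi)}L(s,\pi\otimes\chi)$ with $G(s,\chi)$ holomorphic. Jiang, Sun and Tian \cite{JST} removed the exponential factor by identifying \eqref{eq:Z} with the auxiliary linear period of \cite{CJLT,LT}. More recently, Z.~Geng \cite{Geng} classified the generic representations with a Shalika model by means of Schwartz homology. Jiang, D.~Liu, Sun and Tian \cite{JLST} obtained normalized Shalika functionals from Jacquet--Shalika integrals; for non-vanishing they still appeal to \cite{CJLT,LT}.

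We reprove the main theorem of \cite{LT}, including the refinement from \cite{JST}. The test vector and the reduction to $\GL_2$ blocks are those of \cite{LT}. The proof is shorter at each of its three stages.
\begin{enumerate}
\item To find the shape of $\pi$, \cite{LT} applies Bruhat theory to all $H$-orbits on the flag variety. We use no orbits. The infinitesimal character already determines $\pi$, and it is symmetric by a short argument in the enveloping algebra. That argument is a form of Lichnerowicz's theorem on invariant differential operators on symmetric spaces \cite{Li}.
\item To place the vector in the minimal $K$-type, \cite{LT} computes with the Casimir operator. We use the Borel--Weil theorem. The idea of recognizing the right $K$-type of a function from its behaviour on the left appears, for the real case, in \cite{CJLT}.
\item To evaluate the integral, \cite{LT} compares it with an auxiliary period. This needs the heredity of Shalika models \cite{CJLT}, the uniqueness of twisted linear periods \cite{CS}, the analytic theory of \eqref{eq:Z} in \cite[Theorem 3.1]{AGJ}, and the $\GL_2$ test vectors of \cite{Popa}. We need none of these, because we compute \eqref{eq:Z} itself. The integrand that formally defines a Shalika functional on an induced representation (compare \cite{AG,Mat,CJLT}) is in general not integrable for our $\pi$, but it is \emph{square} integrable. Plancherel's theorem therefore defines the functional, as in the Kirillov model of $\GL_2$, with no deformation of $\pi$. The resulting Proposition \ref{prop:diag} is a form of the identification in \cite{JST}, and we claim no priority for it or for the use of Fourier inversion.
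\end{enumerate}

\subsection{Cohomological representations}
Put $\chi_l(z)=(z/\abs z)^l$ and $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$, so that $L(s,\abs{\cdot}_\C^{u}\chi_l)=\Gamma_\C(s+u+\abs l/2)$. Let $B$ be the upper triangular Borel subgroup of $G$. Induction is normalized, and $G$ acts by right translation.

Throughout, $\pi$ is an irreducible essentially tempered Casselman--Wallach representation with $\mathrm H^*(\mathfrak g,K;\pi\otimes F^\vee)\neq0$ for an irreducible algebraic representation $F$ of the real group $G$. By the classification of these representations (\cite[Lemme 3.14]{Clo}, \cite[\S2.4.2]{Rag}),
\begin{equation}\label{eq:pi}
\pi\simeq\Ind_B^G\bigotimes_{j=1}^{2n}\abs{\cdot}_\C^{m/2}\chi_{l_j}
\end{equation}
for an integer $m$ and integers $l_1>\dots>l_{2n}$ of the same parity. The $L$-factor of $\pi\otimes\chi$ is the product of those of the $2n$ twisted characters. Permuting the characters does not change the isomorphism class of \eqref{eq:pi}. By Frobenius reciprocity, the minimal $K$-type $\tau$ has highest weight $(l_1,\dots,l_{2n})$ and occurs once.

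\subsection{Shalika models}
The following theorem is the one non-classical result that we quote. It says that \eqref{eq:Z} depends on $\lambda$ only through a scalar.

\begin{thm}[{\cite[Theorem 1.1]{AGJ}}]\label{thm:AGJ}
On an irreducible Casselman--Wallach representation of $G$, the space of $(1,\psi)$-Shalika functionals has dimension at most one.
\end{thm}

We will see that a Shalika functional forces $l_j+l_{2n+1-j}=2L$ for some integer $L$ and all $j$. Then the integers $N_j=l_j-L$ satisfy $N_1>\dots>N_n>0$, and
\begin{equation}\label{eq:paired}
\pi\simeq\Ind_B^G\bigotimes_{j=1}^{n}\Big(\abs{\cdot}_\C^{m/2}\chi_{N_j+L}\otimes\abs{\cdot}_\C^{m/2}\chi_{-N_j+L}\Big).
\end{equation}

\subsection{Cohomological vectors and the main theorem}
For $k\in K$, let $k_{\rm o}$ and $k_{\rm e}$ be the $n\times n$ submatrices lying in the first $n$ columns and in the odd, respectively even, rows. Let $D_j$ denote the $j$-th leading principal minor. For an integer $r$ with $\abs r\le N_n$, define
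\begin{equation}\label{eq:phi}
\varphi(k)=(\det k_{\rm o})^{N_n-r}\,(\overline{\det k_{\rm e}})^{N_n+r}\,(\det k)^{r+L}\prod_{j=1}^{n-1}D_j(k_{\rm o}k_{\rm e}^*)^{N_j-N_{j+1}}.
\end{equation}
Write $\psi(z)=\psi_0(\beta z)$, where $\psi_0(z)=e^{2\pi\ii(z+\bar z)}$, $\ii=\sqrt{-1}$ and $\beta\in\C^\times$.

\begin{thm}[Main Theorem]\label{thm:main}
Let $\pi$ be as above, with a nonzero $(\omega,\psi)$-Shalika functional $\lambda$. Then \eqref{eq:paired} holds for some integers $m$, $L$ and $N_1>\dots>N_n>0$. Let $\chi=\abs{\cdot}_\C^{u_0}\chi_l$ and $r=l+L$.
\begin{enumerate}
\item If $\abs r>N_n$, then $Z(v,s,\chi)=0$ for all $v\in\tau$.
\item If $\abs r\le N_n$, then \eqref{eq:phi} is the restriction to $K$ of a vector $\varphi\in\tau$ in the model \eqref{eq:paired}, and
\[
Z(\varphi,s,\chi)=C\,\chi(\beta)^{-n}\abs{\beta}_\C^{n(\frac12-s)}\,L(s,\pi\otimes\chi)
\]
with a constant $C\neq0$ independent of $s$ and $u_0$. In particular, $Z(\varphi,s,\chi)=e^{G(s,\chi)}L(s,\pi\otimes\chi)$ with $G$ affine in $(s,u_0)$, and $Z(\varphi,s,\chi)$ has no zeros.
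\end{enumerate}
\end{thm}

\begin{rk}
The existence of $\lambda$, without which \eqref{eq:Z} is undefined, is left implicit in the statement in \cite{LT}. The vector there is defined in four cases from polynomials $F_j$, $\Delta_{1,\pm}$ and $\Delta_{2,\pm}$. On $K$ these equal
\[
F_j=D_j(k_{\rm o}k_{\rm e}^*),\quad \Delta_{1,+}=\det k_{\rm o},\quad \Delta_{1,-}=\overline{\det k_{\rm e}},\quad \Delta_{2,\pm}=(\det k)^{\pm1}.
\]
Since $F_n=\Delta_{1,+}\Delta_{1,-}$, each of the four cases gives \eqref{eq:phi}. The isomorphism $\eta$ of \cite{LT} is induction in stages, which only moves $\varphi$ to another model of $\pi$.
\end{rk}

\section{Cohomological Representations with Shalika Models}\label{sec:shalika}

\subsection{The constraint on the parameter}
Let $\fU$ be the enveloping algebra of the complex Lie algebra $\mathfrak{gl}_{2n}(\C)$, and let $\fh$ be the block diagonal subalgebra. Let $x\mapsto\check x$ be the anti-automorphism of $\fU$ that is $-1$ on $\mathfrak{gl}_{2n}(\C)$.

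\begin{lemma}\label{lem:center}
If $z\in\fU$ is central, then $z-\check z\in\fh\fU$.
\end{lemma}

\begin{proof}
Let $\epsilon=\bh(\RI_n,-\RI_n)$, and let $\fq$ be the $(-1)$-eigenspace of $\Ad\epsilon$ on $\mathfrak{gl}_{2n}(\C)$. By the Poincar\'e--Birkhoff--Witt theorem, $\fU$ is spanned by $\fh\fU$ and the powers $Y^k$ with $Y\in\fq$ and $k\geq0$. The map $x\mapsto\Ad(\epsilon)x-\check x$ kills these powers and sends $\fh\fU$ into $\fh\fU+\fU\fh$. Hence
\[
z-\check z\in\fh\fU+\fU\fh=\fh\fU+[\fh,\fU].
\]
Averaging over $\Ad(K\cap H)$ fixes $z-\check z$, preserves $\fh\fU$, and kills $[\fh,\fU]$.
\end{proof}

\begin{prop}\label{prop:class}
If the representation \eqref{eq:pi} has a nonzero $(\omega,\psi)$-Shalika functional $\lambda$, then there is an integer $L$ such that $l_j+l_{2n+1-j}=2L$ for all $j$, and $\omega=\abs{\cdot}_\C^m\chi_{2L}$.
\end{prop}

\begin{proof}
We first produce an $H$-equivariant functional by the standard argument of \cite{FJ,AGJ}. Put $S_v(g)=\lambda(\pi(\bh(g,1))v)$. Then
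\begin{equation}\label{eq:Su}
S_{\pi(\bu(X))v}(g)=\psi(\tr gX)\,S_v(g).
\end{equation}
By moderate growth, $\abs{S_v(g)}\le(1+\|g\|)^{M'}\abs{\det g}_\C^{-M}q(v)$ for some $M,M'$ and a continuous seminorm $q$. Differentiating \eqref{eq:Su} in $X$ multiplies $S_v$ by arbitrary polynomials in the entries of $g$ and $\bar g$. So $M'$ may be taken as negative as we like, at the cost of changing $q$.

Write $\omega(z)=z^c\bar z^{c'}$, and let $\xi(z)=\abs z_\C^{-c/2}\bar z^{k}$ with $k$ a large integer. By the estimate,
\[
T(v)=\int_{\GL_n(\C)}S_v(g)\,\xi(\det g)\,dg
\]
is a continuous functional. It is nonzero: if $\lambda(v)\ne0$, then by \eqref{eq:Su} the function $X\mapsto T(\pi(\bu(X))v)$ is the Fourier transform of a nonzero integrable function on $\Mat_n(\C)$. A change of variables gives
\begin{equation}\label{eq:T}
T(\pi(\bh(a,d))v)=\xi(\det a)^{-1}\,(\xi\omega)(\det d)\,T(v).
\end{equation}

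Now let $\fU$ act on $\pi$ through the shifted holomorphic derivative
\[
X\cdot v=\frac{\partial}{\partial z}\Big|_{z=0}\pi(\exp zX)v-\frac c2(\tr X)\,v .
\]
Both $\xi^{-1}$ and $\xi\omega$ have holomorphic exponent $c/2$, so \eqref{eq:T} gives $T(X\cdot v)=0$ for $X\in\fh$. The inducing characters in \eqref{eq:pi} are $z^{(m+l_j)/2}\bar z^{(m-l_j)/2}$, so our $\fU$-module has infinitesimal character $\mu=\big(\tfrac12(m+l_j-c)\big)_j$. By Lemma \ref{lem:center} and $T\neq0$, every central $z$ acts by the same scalar as $\check z$. Thus $-\mu$ is a permutation of $\mu$.

As the $l_j$ decrease, this means that $l_j+l_{2n+1-j}=2(c-m)$ for all $j$. This number is an even integer $2L$, since the $l_j$ have the same parity. Finally, the action of the center of $G$ gives $\omega(z^n)=(\abs{\cdot}_\C^m\chi_{2L})(z^n)$ for all $z\in\C^\times$, which determines $\omega$.
\end{proof}

\subsection{Some reductions}\label{ssec:red}
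Replacing $\lambda$ by $\lambda\circ\pi(\bh(\beta^{-1}\RI_n,1))$ changes $\psi$ to $\psi_0$ and divides \eqref{eq:Z} by $\chi(\beta)^{-n}\abs\beta_\C^{n(1/2-s)}$. Next let $\kappa=\abs{\cdot}_\C^{m/2}\chi_L$, so that $\omega=\kappa^2$. Twisting $\pi$ by $\kappa^{-1}\circ\det$ and $\chi$ by $\kappa$ makes $\omega$ trivial and changes neither \eqref{eq:Z} nor the $L$-factor. On functions this twist is division by $\kappa\circ\det$, which removes the factor $(\det k)^L$ from \eqref{eq:phi}. After a shift of $s$, we may therefore assume from now on that
\[
\psi=\psi_0,\qquad m=L=0,\qquad\omega=1,\qquad\chi=\chi_r .
\]

We also reorder the rows. Let $w$ be the permutation matrix such that $wg$ consists of the rows $n+1,1,n+2,2,\dots,2n,n$ of $g$, and replace each $f$ in \eqref{eq:paired} by $g\mapsto f(wg)$. Let $\fb$ and $\fn$ be the spaces of upper triangular and strictly upper triangular $n\times n$ matrices, and let $B_n=\fb\cap\GL_n(\C)$. Write $a_j$ for the $j$-th diagonal entry of a matrix $a$. Then $\pi$ acts on the space $V$ of smooth functions on $G$ that are left equivariant under the Borel subgroup
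\[
B'=w^{-1}Bw=\Big\{\mtr abcd:\ a,d\in B_n,\ c\in\fb,\ b\in\fn\Big\}
\]
with respect to the character
\begin{equation}\label{eq:theta}
\theta\mtr abcd=\prod_{j=1}^n\chi_{N_j}(d_j/a_j)\,\abs{a_j}_\C^{\,n-2j+\frac12}\,\abs{d_j}_\C^{\,n-2j+\frac32}.
\end{equation}
Here $\abs\theta^2$ is the modular character of $B'$.

Each matrix entry carries the $\psi$-self-dual measure, which is twice Lebesgue measure. Compact groups have volume one. On $\GL_n(\C)=B_n\RU_n$ we use $dg=d_la\,dk$, where $d_la=\prod_j\abs{a_j}_\C^{\,j-n-1}\,da$ is the left Haar measure of $B_n$.

\subsection{Construction of the Shalika functional}
For $f\in V$ put $F_f(X)=f(\bu(X))$. Since $\bu(\fn)\subset\ker\theta$, this is a function on $\Mat_n(\C)/\fn$. The dual of this space under $\tr(XY)$ is $\fb$.

\begin{lemma}\label{lem:L2}
The map $f\mapsto F_f$ is continuous from $V$ to $L^2(\Mat_n(\C)/\fn)$.
\end{lemma}

\begin{proof}
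Define $f_0(pk)=\abs{\theta(p)}$ for $p\in B'$ and $k\in K$. Then $\abs f\le f_0\cdot\sup_K\abs f$. So it suffices to show that $f_0^2$ is integrable over the group $U^-$ of all $\bu(X)$ with $X$ lower triangular.

The group $U^-$ is a closed subgroup of the unipotent group $\bar N'$ opposite to $B'$. The integral of $f_0^2$ over $\bar N'$ is finite, being a constant multiple of its integral over $K$ \cite[Chapter V, \S6]{Kn}. By Fubini's theorem, $\int_{U^-}f_0(xy)^2\,dx<\infty$ for some $y\in\bar N'$. The ratio $f_0(g)/f_0(gy)$ is continuous on the compact space $B'\backslash G$, hence bounded, and the lemma follows.
\end{proof}

We may thus take the Fourier transform in the $L^2$ sense:
\[
\widehat F_f(Y)=\int_{\Mat_n(\C)/\fn}F_f(X)\,\psi(-\tr XY)\,dX\qquad(Y\in\fb).
\]
Each derivative of $F_f$ is $F_{f'}$ for some $f'\in V$. Hence $P\widehat F_f\in L^2(\fb)$ for every polynomial $P$ in the entries of $Y$ and $\bar Y$. By the Cauchy--Schwarz inequality,
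\begin{equation}\label{eq:L1}
P\widehat F_f\in L^1(\fb)\quad\text{for every such }P.
\end{equation}

For $a,d\in B_n$ we have $\bu(X)\bh(a,d)=\bh(a,d)\bu(a^{-1}Xd)$. The map $X\mapsto aXd^{-1}$ of $\Mat_n(\C)/\fn$ has Jacobian $\prod_{i\ge j}\abs{a_i/d_j}_\C$. Together with \eqref{eq:theta}, this gives the second of the two identities
\begin{equation}\label{eq:transf}
\widehat F_{\pi(\bu(X))f}(Y)=\psi(\tr XY)\,\widehat F_f(Y),\qquad
\widehat F_{\pi(\bh(a,d))f}(Y)=\alpha(a,d)\,\widehat F_f(d^{-1}Ya),
\end{equation}
where
\[
\alpha(a,d)=\prod_{j=1}^n\chi_{N_j}(d_j/a_j)\,\abs{a_j}_\C^{\,n-j+\frac12}\,\abs{d_j}_\C^{\frac12-j}.
\]
The first identity is the usual rule for a translation.

\begin{prop}\label{prop:lambda}
Each $\widehat F_f$ is smooth on $B_n$, and $\ell(f)=\widehat F_f(\RI_n)$ is a continuous functional on $V$. Moreover,
\[
\lambda_0(f)=\int_{\RU_n}\ell\big(\pi(\bh(k,k))f\big)\,dk
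\]
is a $(1,\psi)$-Shalika functional.
\end{prop}

\begin{proof}
Put $W_f(a)=\alpha(a,1)\widehat F_f(a)$. By Lemma \ref{lem:L2}, the map $f\mapsto W_f$ is continuous from $V$ to $L^2_{\rm loc}(B_n)$. By \eqref{eq:transf}, it intertwines $\pi(\bh(a,1))$ with right translation by $a$. Since $V$ is a smooth representation, every left invariant derivative of $W_f$ lies in $L^2_{\rm loc}(B_n)$ and depends continuously on $f$. Sobolev's lemma now gives the first sentence.

Evaluating \eqref{eq:transf} at $Y=\RI_n$, we find
\[
\ell(\pi(\bu(X))f)=\psi(\tr X)\,\ell(f),\qquad\ell(\pi(\bh(a,a))f)=\prod_j\abs{a_j}_\C^{\,n+1-2j}\cdot\ell(f).
\]
The first property passes to $\lambda_0$, because the trace is invariant under conjugation. The second says that $g\mapsto\ell(\pi(\bh(g,g))f)$ transforms on the left by the modular character of $B_n$. Its integral over $\RU_n$ is therefore invariant under right translation by $\GL_n(\C)$.
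\end{proof}

\subsection{Reduction to the diagonal}
Let $Z_0(f,s)$ be the integral \eqref{eq:Z} formed with $\lambda_0$ and $\chi_r$. We call $f\in V$ \emph{$r$-equivariant} if
\[
\pi(\bh(k_1,k_2))f=(\det k_2/\det k_1)^r f\qquad(k_1,k_2\in\RU_n).
\]

\begin{prop}\label{prop:diag}
Let $f\in V$ be $r$-equivariant. Suppose that $\Phi\in L^1(\C^n)$ satisfies
\begin{equation}\label{eq:Phi}
f(\bu(\diag x))=\int_{\C^n}\Phi(y)\,\psi(x_1y_1+\dots+x_ny_n)\,dy\qquad(x\in\C^n).
\end{equation}
Then for $\Re s\ge1$,
\[
Z_0(f,s)=\int_{\C^n}\Phi(y)\prod_{j=1}^n\chi_{r-N_j}(y_j)\,\abs{y_j}_\C^{s-1}\,dy.
\]
\end{prop}

\begin{proof}
Put $J(g)=\ell(\pi(\bh(g,1))f)\,\chi_r(\det g)\abs{\det g}_\C^{s-1/2}$. By $r$-equivariance, $J$ is right $\RU_n$-invariant, and the integrand of $Z_0(f,s)$ equals $\int_{\RU_n}J(kg)\,dk$. For $a\in B_n$, \eqref{eq:transf} gives $\ell(\pi(\bh(a,1))f)=\alpha(a,1)\widehat F_f(a)$. Hence
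\[
Z_0(f,s)=\int_{\GL_n(\C)}J(g)\,dg=\int_{B_n}J(a)\,d_la=\int_\fb\widehat F_f(Y)\prod_{j=1}^n\chi_{r-N_j}(Y_j)\,\abs{Y_j}_\C^{s-1}\,dY.
\]
The last integral converges absolutely by \eqref{eq:L1}, which justifies these steps.

It remains to show that $\int_\fn\widehat F_f(\diag y+Y)\,dY=\Phi(y)$ almost everywhere. The left side is integrable in $y$, and it satisfies \eqref{eq:Phi} by the Fourier inversion formula for $F_f$ at $X=\diag x$. Since the Fourier transform is injective on $L^1(\C^n)$, the two sides agree.
\end{proof}

\section{Cohomological Vectors in the Induced Representation}\label{sec:vector}

\subsection{The minimal $K$-type}
Let $Q$ be the Borel subgroup of all $\smtr p*0q\in G$ with $p$ upper triangular and $q$ \emph{lower} triangular. Let $E$ be the space of holomorphic functions $f$ on $G$ such that
\begin{equation}\label{eq:E}
f\Big(\mtr p*0q g\Big)=\prod_{j=1}^n(q_j/p_j)^{N_j}\,f(g).
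\end{equation}
The group $Q$ is upper triangular for the order $1,\dots,n,2n,\dots,n+1$ of the basis. In this order the exponents in \eqref{eq:E} increase:
\[
-N_1<\dots<-N_n<N_n<\dots<N_1.
\]
By the Borel--Weil theorem \cite[Chapter V]{Kn}, the restriction $E|_K$ is therefore an irreducible representation of $K$ with highest weight $(N_1,\dots,N_n,-N_n,\dots,-N_1)$. On the compact diagonal torus $K\cap B'$, the character in \eqref{eq:E} equals $\theta$. Thus $E|_K\subset V|_K$, and so $E|_K=\tau|_K$. In other words, the vectors of $\tau$ are exactly the elements of $V$ that agree on $K$ with an element of $E$.

\subsection{The equivariant vector}
For $g\in G$, let $c$ be the lower left block of $g$ and $a'$ the upper left block of $g^{-1}$. For $\abs r\le N_n$, define the holomorphic function
\[
P_r(g)=(\det c)^{N_n-r}(\det a')^{N_n+r}(\det g)^r\prod_{j=1}^{n-1}D_j(ca')^{N_j-N_{j+1}}.
\]

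\begin{lemma}\label{lem:vector}
The function $P_r$ lies in $E$, and the corresponding vector $\varphi_r\in\tau$ is $r$-equivariant. Under the reductions of Subsection \ref{ssec:red}, the function \eqref{eq:phi} becomes $\pm\varphi_r|_K$.
\end{lemma}

\begin{proof}
Left multiplication by $\smtr p*0q\in Q$ replaces $(c,a')$ by $(qc,a'p^{-1})$. It multiplies $D_j(ca')$ by $\prod_{i\le j}q_i/p_i$, and it multiplies the product of the first three factors of $P_r$ by $(\det q/\det p)^{N_n}$. This gives \eqref{eq:E}.

Right multiplication by $\bh(k_1,k_2)$ replaces $(c,a')$ by $(ck_1,k_1^{-1}a')$. It therefore multiplies $P_r$ by $(\det k_1)^{-2r}(\det k_1\det k_2)^r$, which gives $r$-equivariance.

Finally, for $k=\smtr abcd\in K$ we have $a'=a^*$, $(wk)_{\rm o}=c$ and $(wk)_{\rm e}=a$. Hence $\varphi(wk)=(\det w)^rP_r(k)$.
\end{proof}

\begin{prop}\label{prop:values}
Let $x\in\C^n$.
\begin{enumerate}
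\item If $\abs r>N_n$, then $f(\bu(\diag x))=0$ for every $r$-equivariant $f\in\tau$.
\item If $\abs r\le N_n$, then
$\displaystyle\varphi_r(\bu(\diag x))=\prod_{j=1}^n\frac{(-\bar x_j)^{N_j-r}}{(1+\abs{x_j}^2)^{N_j+1}}.$
\end{enumerate}
\end{prop}

\begin{proof}
Let $R\simeq\SL_2(\C)^n$ be the group of all $\smtr abcd$ with diagonal blocks and $ad-bc=\RI_n$. Put $\rho_j=(1+\abs{x_j}^2)^{1/2}$. In the $j$-th factor of $R$ we have
\[
\mtr1{x_j}01=\mtr{\rho_j}0{\bar x_j/\rho_j}{1/\rho_j}\mtr{1/\rho_j}{x_j/\rho_j}{-\bar x_j/\rho_j}{1/\rho_j}.
\]
The first matrices on the right form an element of $B'$, and the second ones form an element $k_x\in K\cap R$. By \eqref{eq:theta},
\begin{equation}\label{eq:iwasawa}
f(\bu(\diag x))=f(k_x)\prod_j\rho_j^{-2}\qquad(f\in V).
\end{equation}

(1) Let $P\in E$ agree with $f$ on $K$, and fix the first $n-1$ factors of $R$. By \eqref{eq:E}, $P$ is then a holomorphic function of the bottom row $(c_n,d_n)\in\C^2\setminus\{0\}$ of the last factor, homogeneous of degree $2N_n$. So it is a linear combination of the monomials $c_n^{N_n-i}d_n^{N_n+i}$ with $\abs i\le N_n$. For $\abs t=1$, right translation by $\diag(t,t^{-1})$ in the last factor multiplies such a monomial by $t^{-2i}$. By $r$-equivariance it multiplies $P|_{K\cap R}$ by $t^{-2r}$. As $\abs r>N_n$, we get $P|_{K\cap R}=0$. Now apply \eqref{eq:iwasawa}.

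(2) On $R$ we have $a'=d$, so $P_r=\prod_jc_j^{N_j-r}d_j^{N_j+r}$ there. Substitute $(c_j,d_j)=(-\bar x_j,1)/\rho_j$ and apply \eqref{eq:iwasawa}.
\end{proof}

\section{Non-vanishing of the Local Integral}\label{sec:nv}

By Propositions \ref{prop:diag} and \ref{prop:values}, only a computation in one variable remains.

\begin{lemma}\label{lem:gauss}
Let $N\ge\abs r$ be an integer, and define
\[
\Phi_N(y)=\frac{2\,(\ii y)^{N-r}}{\Gamma_\C(N+1)}\int_0^\infty t^r e^{-2\pi(t+\abs y^2/t)}\,\frac{dt}t\qquad(y\in\C^\times).
\]
Then $\Phi_N\in L^1(\C)$, and for $x\in\C$ and $\Re s>0$ we have
\begin{align}
\int_\C\Phi_N(y)\,\psi(xy)\,dy&=\frac{(-\bar x)^{N-r}}{(1+\abs x^2)^{N+1}},\label{eq:fourier}\\
\int_\C\Phi_N(y)\,\chi_{r-N}(y)\abs y_\C^{s-1}\,dy&=\frac{\pi\,\ii^{N-r}}{\Gamma_\C(N+1)}\,\Gamma_\C\Big(s+\frac{N-r}2\Big)\,\Gamma_\C\Big(s+\frac{N+r}2\Big).\label{eq:mellin}
\end{align}
\end{lemma}

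\begin{proof}
For $\Re z>0$ we have
\[
\int_\C\abs y_\C^{z-1}e^{-2\pi\abs y^2/t}\,dy=\pi\, t^z\,\Gamma_\C(z),\qquad 2\int_0^\infty t^ze^{-2\pi t}\,\frac{dt}t=\Gamma_\C(z).
\]
Note that $y^{N-r}\chi_{r-N}(y)=\abs y_\C^{(N-r)/2}$. To get \eqref{eq:mellin}, apply the first formula with $z=s+\frac{N-r}2$ and then the second with $z=s+\frac{N+r}2$. The double integral converges absolutely, and the case $s=1$ shows that $\Phi_N\in L^1(\C)$.

Next, $\int_\C e^{-2\pi\abs y^2/t}\psi(xy)\,dy=te^{-2\pi t\abs x^2}$. Applying $\frac1{2\pi}\frac\partial{\partial x}$ to this identity $N-r$ times gives
\[
\int_\C(\ii y)^{N-r}e^{-2\pi\abs y^2/t}\,\psi(xy)\,dy=t\,(-t\bar x)^{N-r}e^{-2\pi t\abs x^2}.
\]
So the left side of \eqref{eq:fourier} equals
\[
\frac{2(-\bar x)^{N-r}}{\Gamma_\C(N+1)}\int_0^\infty t^{N+1}e^{-2\pi t(1+\abs x^2)}\,\frac{dt}t,
\]
which is the right side.
\end{proof}

\begin{thm}\label{thm:value}
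If $\abs r>N_n$, then $Z_0(f,s)=0$ for all $f\in\tau$. If $\abs r\le N_n$, then
\[
Z_0(\varphi_r,s)=\prod_{j=1}^n\frac{\pi\,\ii^{N_j-r}}{\Gamma_\C(N_j+1)}\cdot L(s,\pi\otimes\chi_r).
\]
\end{thm}

\begin{proof}
Suppose that $\abs r>N_n$. A change of variables, as in \eqref{eq:T}, shows that
\[
Z_0(\pi(\bh(k_1,k_2))f,s)=(\det k_2/\det k_1)^rZ_0(f,s)\qquad(k_1,k_2\in\RU_n).
\]
After averaging over $K\cap H$, we may thus assume that $f\in\tau$ is $r$-equivariant. By Proposition \ref{prop:values}(1), Proposition \ref{prop:diag} applies with $\Phi=0$.

Suppose that $\abs r\le N_n$. By Proposition \ref{prop:values}(2) and \eqref{eq:fourier}, Proposition \ref{prop:diag} applies to $\varphi_r$ with $\Phi(y)=\prod_j\Phi_{N_j}(y_j)$. The formula now follows from \eqref{eq:mellin}, because
\[
L(s,\pi\otimes\chi_r)=\prod_{j=1}^n\Gamma_\C\Big(s+\frac{N_j-r}2\Big)\,\Gamma_\C\Big(s+\frac{N_j+r}2\Big).\qedhere
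\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:class} gives \eqref{eq:paired}, and we make the reductions of Subsection \ref{ssec:red}. The case $r=0$ of Theorem \ref{thm:value} shows that $\lambda_0\neq0$. By Theorem \ref{thm:AGJ}, $\lambda$ is a nonzero constant multiple of $\lambda_0$. Both assertions now follow from Lemma \ref{lem:vector} and Theorem \ref{thm:value}, since $\Gamma_\C$ has no zeros.
\end{proof}

The construction of $\lambda_0$ and the proof that it is nonzero use only the form \eqref{eq:paired} of $\pi$. So the converse of Proposition \ref{prop:class} holds too, and we recover the criterion of \cite{LT}.

\begin{cor}
The representation \eqref{eq:pi} has a nonzero Shalika functional if and only if $l_j+l_{2n+1-j}$ is independent of $j$.
\end{cor}

\end{document}
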